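\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\silt}{\operatorname{\mathsf{silt}}}
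\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\proj}{\operatorname{\mathsf{proj}}}
\newcommand{\modu}{\operatorname{\mathsf{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lp}[1]{{}^{\bot}#1}
\newcommand{\ri}{\rightarrowtail}
\newcommand{\rd}{\twoheadrightarrow}

\title{Convex silting reduction in extriangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Zhu identified each interval of silting subcategories of an extriangulated category with the silting poset of a subcategory. We determine all subcategories, closed under extensions and summands, for which such a reduction holds. Among those containing a silting subcategory, they are exactly the intersections of a subcategory closed under cones with one closed under cocones, both closed under extensions and summands. We call these convex.

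The proof rests on a structure theorem for generating subcategories that have the same higher extensions as the ambient category. No enhancement, finiteness or idempotent completeness is assumed.

As an application we obtain silting reduction at every partial silting subcategory, without approximation hypotheses. In a triangulated category, we determine the image of silting reduction in the Verdier quotient, and we show that the sufficient condition of Iyama and Yang for bijectivity is also necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Silting subcategories go back to Keller and Vossieck \cite{KV}, and their partial order to Aihara and Iyama \cite{AI}. Adachi and Tsukamoto \cite{AT22,AT23} carried the theory over to the extriangulated categories of Nakaoka and Palu \cite{NP}. A reduction theorem identifies part of the poset $\silt\cC$ with the whole silting poset of a smaller category. Two kinds are known.

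The first is silting reduction \cite{AI,IY}, which describes the set $\silt_{\cU}\cC$ of silting subcategories containing a given $\cU$. It was extended beyond triangulated categories by Liu, Zhou, Zhou and Zhu \cite{LZZZ} and by B{\o}rve \cite{Bor}, always under approximation hypotheses on $\cU$. The second is the silting interval reduction of Pan and Zhu \cite[Theorem 1.1]{PZ}. For silting subcategories $\M\leq\N$, it states that
\begin{equation}\label{red}
\silt\D=\{\T\in\silt\cC\mid \T\subseteq\D\}\quad\text{as posets}\tag{R}
\end{equation}
when $\D$ is $\N^{\bot}$, $\lp\M$ or $\lp\M\cap\N^{\bot}$. For later work on reduction in $0$-Auslander categories see \cite{Non,BK}, and for intervals of $d$-term silting subcategories see \cite{Gup,HZ}.

The proof in \cite{PZ} uses the two cotorsion pairs that cut out $\D$, and these provide $\D$ with enough projectives or injectives. Here we find all $\D$ that satisfy \eqref{red}. They need not have enough projectives or enough injectives, and they account for both kinds of reduction.

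Section \ref{s2} fixes the terminology. Let $\D\subseteq\cC$ be closed under extensions and direct summands. It is \emph{homologically exact} if its higher extension groups are those of $\cC$. It is \emph{convex} if $\D=\R\cap\K$, where $\R$ and $\K$ are closed under extensions and direct summands, $\R$ is closed under cocones, and $\K$ is closed under cones. In Section \ref{s3} we prove the following structure theorem.

\begin{thm}[Proposition \ref{closure}, Theorem \ref{structure}]\label{i1}
Every homologically exact subcategory is convex. Moreover, $\D$ is homologically exact with $\thick\D=\cC$ if and only if it is finitely resolving in a finitely coresolving subcategory of $\cC$.
\end{thm}

The ``if'' part is a form of Keller's criterion \cite[Theorem 12.1]{Kel}. The closest result to the converse is the description of exact $\infty$-categories as hearts of bounded heart structures, due to Saunier and Winges \cite{Sau,SW}, where the ambient category is a stable $\infty$-category. Our argument uses only the extriangulated axioms. It follows the pattern of Auslander--Buchweitz theory \cite{AB,AT22}, with the vanishing of extensions replaced by their effaceability.

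Section \ref{s4} contains the main theorem.

\begin{thm}[Theorem \ref{main}]\label{i2}
Let $\cC$ be an extriangulated category and let $\D$ be closed under extensions and direct summands. Then \eqref{red} holds if and only if both sides are empty or $\D$ is finitely resolving in a finitely coresolving subcategory. If $\D$ contains a silting subcategory of $\cC$, then
\[\text{\eqref{red} holds}\iff\D\text{ is convex}\iff\D\text{ is homologically exact}.\]
\end{thm}

Thus in the theorem of Pan and Zhu one may replace $\M$ and $\N$ by arbitrary classes of objects, provided that some silting subcategory lies between them. This proviso cannot be dropped (Example \ref{sharp}). We also parametrize the convex subcategories containing a given silting subcategory (Theorem \ref{param}).

In Section \ref{s5} we turn to silting reduction. Call $\cU$ \emph{partial silting} if it is closed under direct summands and contained in a silting subcategory. Put $\Z_{\cU}=\lp\cU\cap\cU^{\bot}$.

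\begin{thm}[Theorems \ref{reduction} and \ref{verdier}]\label{i3}
Let $\cU$ be a partial silting subcategory of an extriangulated category $\cC$.
\begin{enumerate}
\item There is an isomorphism of posets $\silt_{\cU}\cC\cong\silt(\Z_{\cU}/[\cU])$.
\item If $\cC$ is triangulated, then $\silt_{\cU}\cC\to\silt(\cC/\thick\cU)$ is an order embedding with order-convex image. It is bijective if and only if $\cU$ is functorially finite in $\Z_{\cU}$.
\end{enumerate}
\end{thm}

For partial silting $\cU$, part (1) removes both hypotheses under which this isomorphism follows from \cite{Bor}, namely condition (gCP) and the existence of enough projectives or injectives. It contains \cite[Theorem 1.2]{PZ}. Part (2) supplies a converse to the theorem of Iyama and Yang \cite{IY}. One might hope that $\silt_{\cU}\cC\cong\silt(\cC/\thick\cU)$ holds for every partial silting $\cU$. It fails for triangulated categories, and also for the module category of an algebra with three simple modules (Example \ref{noverdier}).

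Finally, Section \ref{s6} compares convex subcategories with intervals in the Hom-finite case. The categories $\lp\M\cap\N^{\bot}$ are exactly those convex $\D$ for which the set in \eqref{red} has a minimal and a maximal element. In a silting-discrete triangulated category, the nonempty sets that can be reduced are exactly the convex sublattices. In general they need not even be directed unions of intervals.

\section{Preliminaries}\label{s2}

Throughout, $\cC=(\cC,\E,\mathfrak{s})$ is an essentially small extriangulated category \cite{NP}. Subcategories are full, additive and closed under isomorphisms. We write conflations as $A\ri B\rd C$, and call the element of $\E(C,A)$ that a conflation realizes its \emph{class}. An extension closed subcategory inherits an extriangulated structure.

We denote by ${\rm Cone}(\X,\Y)$ the class of objects $C$ that have a conflation $X\ri Y\rd C$ with $X\in\X$ and $Y\in\Y$. Similarly ${\rm Cocone}(\X,\Y)$ consists of the objects $A$ that have a conflation $A\ri X\rd Y$. Put $\X_0^{\wedge}=\X_0^{\vee}=\X$ and
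\[\X_m^{\wedge}={\rm Cone}(\X_{m-1}^{\wedge},\X),\qquad \X_m^{\vee}={\rm Cocone}(\X,\X_{m-1}^{\vee}).\]
These are increasing chains, with unions $\X^{\wedge}$ and $\X^{\vee}$. A subcategory closed under extensions and direct summands is \emph{left closed} if it is also closed under cocones, \emph{right closed} if it is also closed under cones, and \emph{thick} if it is both. We write $\thick\X$ for the thick closure of $\X$, or $\thick_{\D}\X$ if it is formed in $\D$.

We use four diagram lemmas. The first two are \cite[Proposition 3.15]{NP} and its dual. The last two come from (ET4) and its dual.
\begin{itemize}
\item[(D1)] Given $A_j\ri B_j\overset{y_j}{\rd}C$ of class $\delta_j$ for $j=1,2$, there are conflations $A_1\ri M\rd B_2$ of class $y_2^*\delta_1$ and $A_2\ri M\rd B_1$ of class $y_1^*\delta_2$.
\item[(D2)] Given $A\overset{x_j}{\ri}B_j\rd C_j$ of class $\delta_j$ for $j=1,2$, there are conflations $B_2\ri M\rd C_1$ of class $x_{2*}\delta_1$ and $B_1\ri M\rd C_2$ of class $x_{1*}\delta_2$.
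\item[(D3)] Given $A\ri B\rd C$ and $B\ri B'\rd F$, there are conflations $A\ri B'\rd C'$ and $C\ri C'\rd F$.
\item[(D4)] Given $A\overset{i}{\ri}B\rd C$, and $F\ri B'\overset{p}{\rd}B$ of class $\varepsilon$, there are conflations $A'\overset{i'}{\ri}B'\rd C$ and $F\ri A'\overset{p'}{\rd}A$. The latter has class $i^*\varepsilon$, and $pi'=ip'$.
\end{itemize}

Gorsky, Nakaoka and Palu \cite[Section 3]{GNP} define $\E^n$ as the $n$-th tensor power over $\cC$ of the bimodule $\E$, with $\E^0=\Hom$. If $\cC$ is triangulated, then $\E^n(X,Y)=\Hom(X,Y[n])$. We need the following facts.
\begin{itemize}
\item[(H1)] A conflation of class $\eta$ yields long exact sequences in both variables, whose connecting maps are multiplication by $\eta$ \cite[Theorem 3.5]{GNP}.
\item[(H2)] Every element of $\E^{n}(X,Y)$, $n\geq1$, is a product $\rho\eta$ with $\eta\in\E(X,F)$ and $\rho\in\E^{n-1}(F,Y)$ for some $F$. Indeed, direct sums turn a finite sum of such products into a single one. Hence the element is killed by pulling back along some deflation $X'\rd X$. The dual statement also holds.
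\item[(H3)] For an extension closed subcategory $\D$ and $X,Y\in\D$, there are natural maps $\varphi^n\colon\E^n_{\D}(X,Y)\to\E^n(X,Y)$. They respect products, hence connecting maps, and are compatible with composition of inclusions. The maps $\varphi^0$ and $\varphi^1$ are identities.
\end{itemize}
For a class of objects $\A$, put $\A^{\bot}=\{Y\mid\E^{\geq1}(\A,Y)=0\}$, and define $\lp\A$ dually. By (H1), $\A^{\bot}$ is right closed and $\lp\A$ is left closed.

\begin{defn}
Let $\D$ be closed under extensions and direct summands.
\begin{enumerate}
\item $\D$ is \emph{homologically exact} if all the maps $\varphi^n$ are bijective.
\item $\D$ is \emph{convex} if $\D=\R\cap\K$ with $\R$ left closed and $\K$ right closed.
\item $\D$ is \emph{finitely resolving} if it is left closed and $\cC=\D^{\wedge}$. It is \emph{finitely coresolving} if it is right closed and $\cC=\D^{\vee}$.
\end{enumerate}
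\end{defn}

For exact categories, the terms in (1) and (3) are those used by Sauter \cite{Sauter}. Any intersection of convex subcategories is convex.

A subcategory $\T$ closed under direct summands is \emph{presilting} if $\E^{\geq1}(\T,\T)=0$, and \emph{silting} if in addition $\thick\T=\cC$. The silting subcategories form a poset $\silt\cC$, in which $\M\leq\N$ means $\E^{\geq1}(\N,\M)=0$.

\begin{thm}[{\cite[Theorem 5.7]{AT22}}]\label{AT}
Let $\T\in\silt\cC$. Then $\lp\T=\T^{\vee}$, $\T^{\bot}=\T^{\wedge}$ and $\lp\T\cap\T^{\bot}=\T$. Moreover,
\[\cC={\rm Cone}(\T^{\wedge},\T^{\vee})={\rm Cocone}(\T^{\wedge},\T^{\vee})=(\T^{\vee})^{\wedge}=(\T^{\wedge})^{\vee}.\]
\end{thm}

\section{Homologically exact subcategories}\label{s3}

In this section and the next, $\D$ is a subcategory of $\cC$ closed under extensions and direct summands. We begin with two standard criteria.

\begin{lem}\label{keller}
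If $\D$ is finitely resolving or finitely coresolving, then it is homologically exact.
\end{lem}
\begin{proof}
By duality we may assume that $\D$ is finitely resolving. Suppose that $\varphi^n$ is bijective for some $n\geq1$, and let $X,Y\in\D$.

Let $\delta\in\E^{n+1}(X,Y)$. By (H2) it is killed by a deflation $X'\rd X$. Compose this with a deflation $D\rd X'$, where $D\in\D$. We get a conflation $F\ri D\rd X$, and $F\in\D$ because $\D$ is left closed. If $\eta$ is its class, then $\delta=\rho\eta$ for some $\rho\in\E^n(F,Y)$ by (H1). As $\rho$ is in the image of $\varphi^n$, the map $\varphi^{n+1}$ is surjective.

Now let $\delta\in\E_{\D}^{n+1}(X,Y)$ satisfy $\varphi^{n+1}\delta=0$. Write $\delta=\rho\eta$, where $\eta$ is the class of a conflation $F\overset{i}{\ri}D\rd X$ in $\D$. By (H1), $\varphi^n\rho$ lies in the image of $i^*$. Since $\varphi^n$ is bijective, so does $\rho$. Hence $\delta=0$.
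\end{proof}

\begin{lem}\label{devissage}
Suppose that $\D=\thick_{\D}\cG$ and that all $\varphi^n$ are bijective on pairs of objects of $\cG$. Then $\D$ is homologically exact.
\end{lem}
\begin{proof}
Fix $X\in\cG$. By the five lemma, the objects $Y\in\D$ such that $\varphi^n$ is bijective at $(X,Y)$ for all $n$ form a thick subcategory of $\D$. It contains $\cG$, so it equals $\D$. Now fix $Y\in\D$ and argue in the same way in the first variable.
\end{proof}

A \emph{$\D$-cover} is a deflation whose cocone lies in $\D$. The $\D$-covers of an object of $\D$ are precisely the deflations onto it in the extriangulated category $\D$. The next lemma is our substitute for the vanishing of $\E^{\geq1}(\T^{\vee},\T^{\wedge})$ for presilting $\T$.

\begin{lem}\label{efface}
Let $\D$ be homologically exact. Let $X\in\D_m^{\vee}$, $Y\in\D^{\wedge}$ and $\delta\in\E^n(X,Y)$, where $n\geq1$.
\begin{enumerate}
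\item There is a $\D$-cover $p\colon X'\rd X$ with $X'\in\D^{\vee}_m$ and $p^*\delta=0$.
\item If $m\geq1$, there is a conflation $X\overset{i}{\ri}M\rd X_1'$ with $M\in\D$ and $X_1'\in\D_{m-1}^{\vee}$, such that $\delta$ lies in the image of $i^*$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $m=0$ and $Y\in\D_l^{\wedge}$. We use induction on $l$, for all $X$ and $n$ at once. If $l=0$, then $\delta$ comes from $\E^n_{\D}(X,Y)$, and we apply (H2) in $\D$. If $l\geq1$, choose $Y_1\ri D\overset{g}{\rd}Y$ with $D\in\D$ and $Y_1\in\D_{l-1}^{\wedge}$. Some $\D$-cover $p\colon X'\rd X$ kills the image of $\delta$ in $\E^{n+1}(X,Y_1)$. Then $p^*\delta=g_*\sigma$ for some $\sigma\in\E^n(X',D)$, and a $\D$-cover of $X'$ kills $\sigma$. The composite of the two covers kills $\delta$.

Now let $m\geq1$ and assume (1) for $m-1$. Choose $X\ri D\rd X_1$ of class $\eta$, with $D\in\D$ and $X_1\in\D_{m-1}^{\vee}$. There is a conflation $F\ri X_1'\overset{q}{\rd}X_1$ with $F\in\D$, $X_1'\in\D_{m-1}^{\vee}$ and $q^*(\delta\eta)=0$. By (D1) there are conflations
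\[X\overset{i}{\ri}M\rd X_1'\ \text{ of class }q^*\eta,\qquad F\ri M\rd D.\]
The second shows that $M\in\D$. Since $\delta\cdot q^*\eta=0$, we have $\delta=i^*\sigma$ for some $\sigma\in\E^n(M,Y)$. This proves (2).

By the case $m=0$, a $\D$-cover $p\colon M'\rd M$ with $M'\in\D$ kills $\sigma$. Then (D4) gives a conflation $X'\overset{i'}{\ri}M'\rd X_1'$ and a $\D$-cover $p'\colon X'\rd X$ with $ip'=pi'$. Thus $X'\in\D_m^{\vee}$ and $p'^*\delta=i'^*p^*\sigma=0$, which proves (1).
\end{proof}

\begin{prop}\label{closure}
Let $\D$ be homologically exact.
\begin{enumerate}
\item $\D^{\vee}$ is left closed and $\D^{\wedge}$ is right closed.
\item $\D^{\vee}\cap\D^{\wedge}=\D$. In particular, $\D$ is convex.
\item If $\D$ is closed under cones, then $\D^{\vee}$ is thick.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By duality it is enough to treat $\D^{\vee}$. We first show, by induction on $m$, that $\D_m^{\vee}$ is closed under extensions and direct summands. This holds for $m=0$, so let $m\geq1$.

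\emph{Extensions.} Let $A\ri B\rd C$ be a conflation with $A,C\in\D_m^{\vee}$. Choose $A\ri D_A\rd A_1$ with $D_A\in\D$ and $A_1\in\D_{m-1}^{\vee}$. By (D2) there are conflations
\[B\ri P\rd A_1,\qquad D_A\ri P\rd C.\]
Let $\delta$ be the class of the second. Lemma \ref{efface}(2) gives $C\overset{i}{\ri}D_C\rd C_1$ with $D_C\in\D$ and $C_1\in\D_{m-1}^{\vee}$, and $\varepsilon\in\E(D_C,D_A)$ with $\delta=i^*\varepsilon$. Realize $\varepsilon$ by $D_A\ri D_B\rd D_C$, so that $D_B\in\D$. By (D4) there is a conflation $P'\ri D_B\rd C_1$, where $P'$ is the middle term of a conflation of class $\delta$. Thus $P'\cong P$. Now (D3) gives
\[B\ri D_B\rd B_1,\qquad A_1\ri B_1\rd C_1.\]
By induction $B_1\in\D_{m-1}^{\vee}$, so $B\in\D_m^{\vee}$.

\emph{Summands.} Let $(a,a')\colon Z\oplus Z'\ri D$ be an inflation with $D\in\D$ and with cone $Z_1\in\D_{m-1}^{\vee}$. Then $a$ and $a'$ are composites of inflations, hence inflations. Call their cones $N$ and $N'$, and let $\eta$ be the class of the direct sum
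\[Z\oplus Z'\overset{a\oplus a'}{\ri}D\oplus D\rd N\oplus N'.\]
By (D2) there are conflations $D\oplus D\ri M\rd Z_1$ and $D\ri M\rd N\oplus N'$, the latter of class $(a,a')_*\eta$. This class vanishes, because $(a,a')$ factors through $a\oplus a'$. Hence $D\oplus N\oplus N'\cong M\in\D_{m-1}^{\vee}$. By induction $N\in\D_{m-1}^{\vee}$, so $Z\in\D_m^{\vee}$.

\emph{Cocones.} Let $A\ri B\rd C$ be a conflation with $B,C\in\D^{\vee}$. Choose $B\ri D\rd B_1$ with $D\in\D$ and $B_1\in\D^{\vee}$. By (D3) we obtain $A\ri D\rd A_1$ and $C\ri A_1\rd B_1$. Hence $A_1\in\D^{\vee}$ and $A\in\D^{\vee}$.

(2) Let $Z\in\D^{\vee}\cap\D^{\wedge}$. Choose $Z\ri D\rd X$ of class $\eta$, with $D\in\D$ and $X\in\D^{\vee}$. By Lemma \ref{efface}(1) there is a conflation $F\ri X'\overset{q}{\rd}X$ with $F\in\D$ and $q^*\eta=0$. By (D1) there are a split conflation $Z\ri M\rd X'$ and a conflation $F\ri M\rd D$. So $Z\oplus X'\in\D$, and hence $Z\in\D$.

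(3) Let $A\ri B\rd C$ be a conflation with $A,B\in\D^{\vee}$. Choose $A\ri D_A\rd A_1$ with $D_A\in\D$ and $A_1\in\D^{\vee}$. By (D2) we obtain $B\ri P\rd A_1$ and $D_A\ri P\rd C$. By (1), $P\in\D^{\vee}$. Choose $P\ri D_P\rd P_1$ with $D_P\in\D$ and $P_1\in\D^{\vee}$. Then (D3) gives $D_A\ri D_P\rd D'$ and $C\ri D'\rd P_1$. By assumption $D'\in\D$, so $C\in\D^{\vee}$.
\end{proof}

\begin{thm}\label{structure}
The following are equivalent.
\begin{enumerate}
\item $\D$ is homologically exact and $\thick\D=\cC$.
\item $\D$ is finitely resolving in a finitely coresolving subcategory of $\cC$.
\item $\D$ is finitely coresolving in a finitely resolving subcategory of $\cC$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (1) is self-dual, so it suffices to compare it with (2). If (2) holds, then clearly $\thick\D=\cC$. Applying Lemma \ref{keller} to the two inclusions gives (1).

Assume (1) and put $\K=\D^{\wedge}$. It is right closed by Proposition \ref{closure}(1). If an object of $\K$ is the cocone of a deflation between objects of $\D$, it lies in $\K\cap\D^{\vee}=\D$. Also, the conflations that exhibit an object as a member of $\D^{\wedge}$ have all their terms in $\K$. Hence $\D$ is finitely resolving in $\K$.

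Let $X,Y\in\D$ and consider
\[\E^n_{\D}(X,Y)\longrightarrow\E^n_{\K}(X,Y)\longrightarrow\E^n(X,Y).\]
The first map is bijective by Lemma \ref{keller}, and the composite is bijective by assumption. So the second map is bijective. Since $\thick_{\K}\D=\K$, Lemma \ref{devissage} shows that $\K$ is homologically exact. By Proposition \ref{closure}(3), $\K^{\vee}$ is thick. It contains $\D$, so $\K^{\vee}=\cC$.
\end{proof}

\section{Convex silting reduction}\label{s4}

\begin{lem}\label{convex}
Let $\D=\R\cap\K$ with $\R$ left closed and $\K$ right closed. Let $\T\in\silt\cC$ be contained in $\D$.
\begin{enumerate}
\item $\K$ is finitely coresolving in $\cC$, and $\D$ is finitely resolving in $\K$.
\item $\D\subseteq{\rm Cone}(\D\cap\T^{\wedge},\D\cap\T^{\vee})$ and $\D\subseteq{\rm Cocone}(\D\cap\T^{\wedge},\D\cap\T^{\vee})$.
\item $\thick_{\D}\T=\D$.
\end{enumerate}
\end{lem}
\begin{proof}
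We have $\T^{\vee}\subseteq\R$ and $\T^{\wedge}\subseteq\K$. In particular $\cC=(\T^{\wedge})^{\vee}=\K^{\vee}$ by Theorem \ref{AT}. Also $\D$ is left closed in $\K$, since $\R$ is left closed in $\cC$.

Let $Z\in\K$, and choose $Y\ri X\rd Z$ with $Y\in\T^{\wedge}$ and $X\in\T^{\vee}$. Then $X\in\K$, so $X\in\D$. There are conflations
\[Y_{j+1}\ri T_j\rd Y_j\qquad(0\leq j<l)\]
with $Y_0=Y$, with $T_j,Y_l\in\T$, and with all $Y_j\in\T^{\wedge}\subseteq\K$. So $Z$ has a finite $\D$-resolution in $\K$. This proves (1).

Suppose now that $Z\in\D$. Since $\R$ is closed under cocones, $Y_0,Y_1,\dots,Y_l$ lie in $\R$, and hence in $\D$. This gives the first half of (2) and shows that $Y\in\thick_{\D}\T$. Dually, the second half of (2) holds and $\D\cap\T^{\vee}\subseteq\thick_{\D}\T$. Thus $X\in\thick_{\D}\T$, and so $Z\in\thick_{\D}\T$.
\end{proof}

\begin{thm}\label{main}
Let $\D\subseteq\cC$ be closed under extensions and direct summands.
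\begin{enumerate}
\item If $\D$ satisfies the conditions of Theorem \ref{structure}, then \eqref{red} holds.
\item If $\D$ contains a silting subcategory of $\cC$, then the following are equivalent.
\begin{enumerate}
\item \eqref{red} holds.
\item Some silting subcategory of $\D$ is silting in $\cC$.
\item $\D$ is homologically exact.
\item $\D$ is convex.
\item $\D$ is finitely resolving in a finitely coresolving subcategory of $\cC$.
\end{enumerate}
\end{enumerate}
Consequently, \eqref{red} holds if and only if both sides are empty or {\rm(e)} holds.
\end{thm}
\begin{proof}
(1) Since $\D$ is homologically exact, its presilting subcategories are the presilting subcategories of $\cC$ contained in $\D$. For the same reason, the condition $\E^{\geq1}(\N,\M)=0$ has the same meaning in $\D$ and in $\cC$. If $\T\in\silt\D$, then $\thick\T$ contains $\D$, so it equals $\cC$. Conversely, let $\T\in\silt\cC$ be contained in $\D$. By Proposition \ref{closure}, $\D$ is convex. Hence $\thick_{\D}\T=\D$ by Lemma \ref{convex}(3).

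(2) The implication (a)$\Rightarrow$(b) is clear. If $\T$ is silting in both categories, then $\E^n_{\D}$ and $\E^n$ both vanish on $\T$ for $n\geq1$. So (b)$\Rightarrow$(c) follows from Lemma \ref{devissage}. Proposition \ref{closure}(2) gives (c)$\Rightarrow$(d), Lemma \ref{convex}(1) gives (d)$\Rightarrow$(e), and part (1) gives (e)$\Rightarrow$(a).
\end{proof}

\begin{cor}\label{AB}
Let $\A$ and $\B$ be any classes of objects. The poset
\[\{\T\in\silt\cC\mid\E^{\geq1}(\A,\T)=0=\E^{\geq1}(\T,\B)\}\]
is either empty or equal to $\silt(\lp\B\cap\A^{\bot})$.
\end{cor}
\begin{proof}
The subcategory $\lp\B\cap\A^{\bot}$ is convex.
\end{proof}

For silting subcategories $\M\leq\N$, the choices $(\A,\B)=(\N,0)$, $(0,\M)$ and $(\N,\M)$ give the three statements of \cite[Theorem 1.1]{PZ}.

\begin{rem}\label{orderconvex}
If $\D$ is convex and contains silting subcategories $\M\leq\N$ of $\cC$, then $\lp\M\cap\N^{\bot}=\M^{\vee}\cap\N^{\wedge}\subseteq\D$. Thus $\silt\D$ is \emph{order-convex} in $\silt\cC$, that is, it contains the interval between any two comparable members.
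\end{rem}

Next we list all the convex subcategories that contain a given silting subcategory.

\begin{thm}\label{param}
Let $\T\in\silt\cC$. The maps
\[\D\mapsto(\D\cap\T^{\bot},\ \D\cap\lp\T),\qquad(\Y,\X)\mapsto\Y^{\vee}\cap\X^{\wedge}\]
are mutually inverse, inclusion preserving bijections between
\begin{itemize}
\item the convex subcategories of $\cC$ containing $\T$, and
\item the pairs $(\Y,\X)$, where $\Y$ is a left closed subcategory of $\T^{\bot}$, $\X$ is a right closed subcategory of $\lp\T$, and both contain $\T$.
\end{itemize}
\end{thm}
\begin{proof}
Let $(\Y,\X)$ be such a pair. By Theorem \ref{AT}, $\Y$ is finitely resolving in the finitely coresolving subcategory $\T^{\bot}=\T^{\wedge}$, and $\Y^{\wedge}=\T^{\bot}$. By Theorem \ref{structure} and Proposition \ref{closure}, $\Y^{\vee}$ is left closed and $\Y^{\vee}\cap\T^{\bot}=\Y$. Dually, $\X^{\wedge}$ is right closed and $\X^{\wedge}\cap\lp\T=\X$. Moreover $\T^{\bot}\subseteq\X^{\wedge}$ and $\lp\T\subseteq\Y^{\vee}$. So $\Y^{\vee}\cap\X^{\wedge}$ is convex, and the first map sends it to $(\Y,\X)$.

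Conversely, let $\D=\R\cap\K$ be convex and contain $\T$. Then $\Y:=\D\cap\T^{\bot}=\R\cap\T^{\bot}$ is left closed in $\T^{\bot}$, and dually for $\X:=\D\cap\lp\T$. Since $\Y^{\vee}\subseteq\R$ and $\X^{\wedge}\subseteq\K$, we have $\Y^{\vee}\cap\X^{\wedge}\subseteq\D$. By Lemma \ref{convex}(2), $\D\subseteq{\rm Cone}(\T^{\wedge},\X)\subseteq\X^{\wedge}$. Dually $\D\subseteq\Y^{\vee}$.
\end{proof}

\begin{exam}\label{sharp}
Let $k$ be a field.

(1) Containing a silting subcategory does not suffice for \eqref{red}. Let $\Lambda$ be the path algebra of $1\to2\to3$ modulo the square of the radical, and let $\cC=\modu\Lambda$. There are nonsplit exact sequences
\[0\to S_2\to P_1\to S_1\to0,\qquad 0\to S_3\to P_2\to S_2\to0,\]
and $S_3=P_3$. The functor $\Ext^1_{\Lambda}$ vanishes on $\D=\add(\Lambda\oplus S_1)$. So $\D$ is extension closed and $\silt\D=\{\D\}$. But $\D$ is not silting in $\cC$, because $\Ext^2_{\Lambda}(S_1,S_3)\neq0$, whereas $\proj\Lambda\subseteq\D$ is.

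(2) Convexity and $\thick\D=\cC$ do not suffice either. In $\cC=D^b(\modu kA_2)$, label the indecomposables $X_i$, $i\in\mathbb{Z}$, so that $X_i[1]=X_{i+3}$ and $\Hom(X_i,X_j)\neq0$ exactly when $j\in\{i,i+1\}$. Then $\N=\add(X_0\oplus X_4)$ and $\M=\add(X_1\oplus X_5)$ are incomparable silting subcategories. We have $X_j\in\N^{\bot}$ exactly when $j=0$ or $j\geq3$, and $X_j\in\lp\M$ exactly when $j\leq2$ or $j=5$. Hence
\[\D:=\lp\M\cap\N^{\bot}=\add(X_0\oplus X_5).\]
It generates $\cC$ and all its conflations split, so $\silt\D=\{\D\}$. Since $\E^2(X_5,X_0)\neq0$, it contains no silting subcategory of $\cC$.
\end{exam}

\section{Silting reduction without approximations}\label{s5}

\subsection{Extriangulated categories}
The following lemma appears in \cite[Section 4.2]{PZ} for categories with enough projectives or injectives. We need it without that assumption.

\begin{lem}\label{quotient}
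Let $\Z$ be an extriangulated category and $\cU=\add\cU$ a subcategory of projective-injective objects. The quotient functor induces an isomorphism of posets $\silt\Z\cong\silt(\Z/[\cU])$.
\end{lem}
\begin{proof}
By \cite[Proposition 3.30]{NP}, $\Z/[\cU]$ is extriangulated with the same objects and the same groups $\E$. An extension is realized by the image of its realization in $\Z$. The ideal $[\cU]$ annihilates $\E$, so the tensor powers of $\E$ over $\Z$ and over $\Z/[\cU]$ coincide. Thus the two categories have the same $\E^n$ for $n\geq1$.

A silting subcategory $\T$ of either category equals $\lp\T\cap\T^{\bot}$. Its class of objects is therefore closed under isomorphisms and direct summands in both categories, and is presilting in both. The two orders agree, so it remains to compare generation.

The preimage of a thick subcategory of $\Z/[\cU]$ is thick in $\Z$. Hence if $\T$ is silting in $\Z$, it is silting in $\Z/[\cU]$. Conversely, let $\T$ be silting in $\Z/[\cU]$, and form $\T^{\wedge}$ and $\T^{\vee}$ there. For each conflation $A\ri B\rd C$ in $\Z/[\cU]$, there is a conflation $A\ri B'\rd C$ in $\Z$ with $B'\cong B$ in $\Z/[\cU]$. Induction on $m$ now shows that $\T_m^{\wedge}$ and $\T_m^{\vee}$ lie in $\thick_{\Z}\T$. Lifting the conflations given by $\Z/[\cU]={\rm Cone}(\T^{\wedge},\T^{\vee})$ in the same way, we get $\thick_{\Z}\T=\Z$.
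\end{proof}

\begin{thm}\label{reduction}
Let $\cU=\add\cU$ be a subcategory of $\cC$ and let $\A,\B$ be classes of objects. Put $\Z=\Z_{\cU}\cap\lp\B\cap\A^{\bot}$. If the poset
\[\{\T\in\silt\cC\mid\cU\subseteq\T\subseteq\lp\B\cap\A^{\bot}\}\]
is nonempty, it is isomorphic to $\silt(\Z/[\cU])$. In particular, $\silt_{\cU}\cC\cong\silt(\Z_{\cU}/[\cU])$ for every partial silting subcategory $\cU$.
\end{thm}
\begin{proof}
A silting subcategory $\T$ lies in $\Z_{\cU}$ if and only if $\cU\subseteq\lp\T\cap\T^{\bot}=\T$. By Corollary \ref{AB}, the poset is therefore $\silt\Z$. The objects of $\cU$ belong to $\Z$ and are projective-injective there, so Lemma \ref{quotient} applies.
\end{proof}

\begin{rem}
(1) In the $0$-Auslander setting of \cite[Theorem 1.2]{PZ}, the category used there equals $\Z_{\cU}$ by \cite[Section 4.3]{PZ}, so we recover that theorem. Taking $\cC=K^b(\proj\Lambda)$, $\A=\{\Lambda\}$ and $\B=\{\Lambda[d]\}$ gives a reduction for $(d+1)$-term silting complexes with a fixed summand. It requires a completion, but no Bongartz completion.

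(2) Some completion must exist. Let $\Lambda=k[x,y]/(x,y)^2$, $\cC=\modu\Lambda$ and $\cU=\proj\Lambda$. Minimal syzygies are semisimple and $\Ext^1_{\Lambda}(k,\Lambda)\neq0$, so $\Z_{\cU}=\cU$. Hence $\silt_{\cU}\cC$ is empty, while $\Z_{\cU}/[\cU]=0$ has one silting subcategory.
\end{rem}

\subsection{Verdier quotients}
In this subsection $\cC$ is triangulated and $\cU$ is partial silting. Put $\cS=\thick\cU$ and $\Z=\Z_{\cU}$, and let $\pi\colon\cC\to\Q=\cC/\cS$ be the quotient functor. We write $\pi\X$ for the essential image of $\X$. By Theorem \ref{AT} applied to $\cS$, we have $\Z\cap\cS=\cU$, and each $S\in\cS$ lies in a triangle
\begin{equation}\label{wt}
V\to S\to W[1]\to V[1]\qquad(V\in\cU^{\vee},\ W\in\cU^{\wedge}).
\end{equation}
Note that $\E^{\geq1}(\cU^{\vee},\cU^{\bot})=0=\E^{\geq1}(\lp\cU,\cU^{\wedge})$.

Part (1) of the next lemma goes back to \cite[Section 3]{IY}; compare also \cite[Section 8.1]{Bon}. We include the proof to show that no approximations are involved.

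\begin{lem}\label{fractions}
Let $X\in\lp\cU$ and $Y\in\cU^{\bot}$.
\begin{enumerate}
\item The map $\Hom_{\cC}(X,Y[n])\to\Hom_{\Q}(\pi X,\pi Y[n])$ is bijective for $n\geq1$. For $n=0$ it is surjective with kernel $[\cU](X,Y)$.
\item If $\pi X\cong\pi Y$, there is a triangle $X\to Z\to V\to X[1]$ with $Z\in\Z$ and $V\in\cU^{\vee}$.
\item $\pi(\lp\cU)$ is left closed, $\pi(\cU^{\bot})$ is right closed, and their intersection is $\pi\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Every morphism from $X$ to an object $S\in\cS$ factors through the object $V$ of \eqref{wt}, because $\Hom(X,W[1])=0$. Hence a morphism $\pi X\to\pi Y[n]$ can be written as $fs^{-1}$, where $s\colon X'\to X$ has cone $V\in\cU^{\vee}$. Since $\Hom(V[-1],Y[n])=0$ for $n\geq0$, the map $f$ factors through $s$. This proves surjectivity.

A morphism $X\to Y[n]$ killed by $\pi$ factors through $\cS$, and hence through some $V\in\cU^{\vee}$. If $n\geq1$ it is zero. If $n=0$, choose $V\ri U\rd V'$ with $U\in\cU$ and $V'\in\cU^{\vee}$. Then $V\to Y$ extends to $U$, since $\E(V',Y)=0$.

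(2) By (1), the isomorphism lifts to a map $X\to Y$, whose cone $S$ lies in $\cS$. Take \eqref{wt} and apply the octahedral axiom to $Y\to S\to W[1]$. This gives triangles $W\to Z\to Y\to W[1]$ and $X\to Z\to V\to X[1]$. The first shows that $Z\in\cU^{\bot}$, and the second that $Z\in\lp\cU$.

(3) The claim about the intersection follows from (2). By duality it remains to treat $\K=\pi(\cU^{\bot})$, which is closed under $[1]$.

Let $Y_1,Y_2\in\cU^{\bot}$. Any map from $S\in\cS$ to $Y_1[1]$ factors through the object $W[1]$ of \eqref{wt}. Hence a morphism $\pi Y_2\to\pi Y_1[1]$ can be written as $s[1]^{-1}f$, where $s\colon Y_1\to Y'$ has cocone $W\in\cU^{\wedge}$ and $f\colon Y_2\to Y'[1]$. Then $Y'\in\cU^{\bot}$, and so the cocone of $f$ lies in $\cU^{\bot}$. Thus $\K$ is closed under extensions, and therefore under cones.

Finally, let $A\oplus A'\in\K$. The cone of its endomorphism $0\oplus1$ is $A\oplus A[1]$, so $A[j]\oplus A[j+1]\in\K$ for all $j\geq0$. Choose $\T\in\silt_{\cU}\cC$. Every object of $\cC$ has all sufficiently high shifts in $\T^{\bot}\subseteq\cU^{\bot}$, so $A[j]\in\K$ for $j\gg0$. If $j\geq0$ and $A[j+1]\in\K$, then $A[j]$ is the cone of $A[j+1]\to A[j]\oplus A[j+1]$ and lies in $\K$. By descending induction, $A\in\K$.
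\end{proof}

\begin{thm}\label{verdier}
The subcategory $\pi\Z\simeq\Z/[\cU]$ of $\Q$ is convex, and $\pi$ induces an isomorphism of posets
\[\silt_{\cU}\cC\ \cong\ \{\cL\in\silt\Q\mid\cL\subseteq\pi\Z\}=\silt(\pi\Z).\]
This is an order-convex subset of $\silt\Q$. The following are equivalent.
\begin{enumerate}
\item $\silt_{\cU}\cC\to\silt\Q$ is bijective.
\item $\pi\Z=\Q$.
\item $\cU$ is covariantly finite in $\lp\cU$ and contravariantly finite in $\cU^{\bot}$.
\item $\cU$ is functorially finite in $\Z$.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence $\pi\Z\simeq\Z/[\cU]$ and convexity follow from Lemma \ref{fractions}.

Let $\T\in\silt_{\cU}\cC$. Then $\pi\T$ generates $\Q$, and it has no positive self-extensions by Lemma \ref{fractions}(1). If $Z\in\Z$ and $\pi Z\in\add\pi\T$, the same lemma gives $Z\in\lp\T\cap\T^{\bot}=\T$. As $\pi\Z$ is closed under direct summands, it follows that $\pi\T$ is silting, and that $\T$ is its preimage in $\Z$.

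Conversely, let $\cL\in\silt\Q$ lie in $\pi\Z$, and let $\T$ be its preimage in $\Z$. Then $\T$ contains $\cU$ and is presilting by Lemma \ref{fractions}(1). The subcategory $\thick\T$ contains $\cS$, so its image in $\Q$ is thick and hence equals $\Q$. Therefore $\thick\T=\cC$. The two orders correspond by Lemma \ref{fractions}(1). Theorem \ref{main} and Remark \ref{orderconvex} now complete the proof of the first assertions.

Fix $\T\in\silt_{\cU}\cC$. Since $\pi\Z$ is closed under extensions and direct summands, it equals $\Q$ as soon as it contains all shifts of $\pi\T$. This proves (1)$\Rightarrow$(2). The implications (2)$\Rightarrow$(1) and (3)$\Rightarrow$(4) are clear.

(2)$\Rightarrow$(3). Let $X\in\lp\cU$. Lemma \ref{fractions}(2) gives a triangle $X\to Z\to V\to X[1]$ with $Z\in\Z$ and $V\in\cU^{\vee}$. Choose $Z'\in\Z$ with $\pi Z'\cong\pi Z[1]$. By Lemma \ref{fractions}(1), this isomorphism lifts to the last map of a triangle
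\[Z\to E\to Z'\to Z[1].\]
Then $E\in\Z\cap\cS=\cU$. Since $\E(V,\cU)=0=\E(Z',\cU)$, every map from $X$ to an object of $\cU$ extends to $Z$ and then to $E$. So $X\to E$ is a left $\cU$-approximation. The other half is dual.

(4)$\Rightarrow$(2). Let $Z'$ be the cone of a left $\cU$-approximation of $Z\in\Z$. The long exact sequences show that $Z'\in\Z$, and $\pi Z'\cong\pi Z[1]$. So $\pi\Z$ is closed under $[1]$, and dually under $[-1]$. Thus it contains all shifts of $\pi\T$.
\end{proof}

Condition (3) is the approximation hypothesis (P1) of Iyama and Yang. Their other hypothesis is automatic for partial silting $\cU$. Thus the implication (3)$\Rightarrow$(1) is due to them \cite[Section 3]{IY}. What Theorem \ref{verdier} adds is the converse, and the description of the image when (3) fails.

\begin{exam}\label{noverdier}
(1) Let $\Lambda$ be the path algebra of the quiver with two vertices and infinitely many parallel arrows. Its projectives $P_1,P_2$ have endomorphism ring $k$, and we number them so that $\Hom(P_2,P_1)=0$ and $\dim\Hom(P_1,P_2)=\infty$. Let $\cC=K^b(\proj\Lambda)$ and $\cU=\add P_2$. Then $\Q\simeq K^b(\modu k)$, with silting objects $\pi P_1[j]$ for $j\in\mathbb{Z}$. For $j\leq0$ these lift to the silting objects $P_2\oplus P_1[j]$. The object $P_1\in\Z$ has no left $\cU$-approximation, so $\pi P_1[1]\notin\pi\Z$ by the proof of (2)$\Rightarrow$(3). By order-convexity, the image of $\silt_{\cU}\cC$ is exactly the half-line $j\leq0$.

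(2) Outside the triangulated case, no infinite dimensional spaces are needed. Take $\Lambda$ as in Example \ref{sharp}(1), $\cC=\modu\Lambda$ and $\cU=\add S_3$. Then $\Z_{\cU}=\proj\Lambda$, and both $\silt_{\cU}\cC$ and $\silt(\Z_{\cU}/[\cU])$ have one element. However, $\thick\cU=\add S_3$ is a Serre subcategory with quotient $\modu kA_2$, and this quotient has two silting subcategories. So the conclusion of B{\o}rve's theorem fails here, while Theorem \ref{reduction} applies.
\end{exam}

\section{Convex subcategories and intervals}\label{s6}

In this section $\cC$ is linear over a field, Hom-finite and Krull--Schmidt, and it has a silting object. Then every silting subcategory has an additive generator \cite[Proposition 5.4]{AT22}. Subcategories closed under extensions and direct summands are again Krull--Schmidt, so they satisfy the following condition by \cite[Proposition 2.7]{Kla}.
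\begin{itemize}
\item[(WIC)] If $gf$ is an inflation, then so is $f$; and dually for deflations.
\end{itemize}
We also use mutation \cite[Theorem 4.12, Proposition 4.13]{AT23}, in the following form. Let $\M$ be silting and $\M'=\add\M'\subsetneq\M$. If each object of $\M$ has a left $\M'$-approximation that is an inflation, then there is a silting subcategory strictly smaller than $\M$ in the silting order.

The next result is modelled on the treatment of minimal tilting modules by Happel and Unger \cite{HU}.

\begin{prop}\label{ends}
Let $\D$ be convex and contain a silting subcategory of $\cC$. If $\M$ is minimal in $\silt\D$, then $\D\subseteq\lp\M$, and dually for maximal elements. Hence $\D=\lp\M\cap\N^{\bot}$ for some $\M\leq\N$ in $\silt\cC$ if and only if $\silt\D$ has a minimal and a maximal element.
\end{prop}
\begin{proof}
By Theorem \ref{main}, we may prove the first assertion inside $\D$. If $\M^{\wedge}=\M$, then $\D={\rm Cocone}(\M,\lp\M)\subseteq\lp\M$ by Theorem \ref{AT}. So suppose that $\M^{\wedge}\neq\M$. We derive a contradiction.

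We have $\M_1^{\wedge}\neq\M$, so there is an inflation between objects of $\M$ that is not a split monomorphism. It is the direct sum of an isomorphism and a radical morphism with nonzero source. Restrict it to an indecomposable summand $X$ of that source. By (WIC) we obtain a radical inflation
\[g\colon X\ri X^{a}\oplus N_1,\]
where $\M=\add(X\oplus N)$, $X\notin\add N$ and $N_1\in\add N$.

Apply $g$ again to each copy of $X$, and iterate. This gives inflations $X\ri X^{a^j}\oplus N_j$ with $N_j\in\add N$, whose components in $X$ lie in the $j$-th power of the radical of $\operatorname{End}(X)$. For large $j$ these components vanish, so $X\to N_j$ is an inflation by (WIC). It factors through a left $\add N$-approximation of $X$, which is thus an inflation too. Mutation with $\M'=\add N$ now contradicts the minimality of $\M$.

If $\M$ is minimal and $\N$ is maximal, we conclude that $\M\leq\N$ and $\D\subseteq\lp\M\cap\N^{\bot}$. Remark \ref{orderconvex} gives equality. The converse is clear.
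\end{proof}

A triangulated category $\cC$ as above is \emph{silting-discrete} if all intervals of $\silt\cC$ are finite.

\begin{cor}
Let $\cC$ be triangulated and silting-discrete. Then $\silt\cC$ is a lattice, and $\D\mapsto\silt\D$ is a bijection from the convex subcategories containing a silting subcategory to the nonempty order-convex sublattices of $\silt\cC$.
\end{cor}
\begin{proof}
Fix $\T\in\silt\cC$ and put $\cC_n=\lp(\T[n])\cap(\T[-n])^{\bot}$ for $n\geq0$. These convex subcategories form an increasing chain with union $\cC$, and each $\silt\cC_n$ is finite.

Let $\T_1,\T_2\in\silt\cC$. For large $n$, the convex subcategory $\cC_n\cap\T_1^{\bot}\cap\T_2^{\bot}$ contains $\T[n]$. By Proposition \ref{ends}, its silting poset has a greatest element $\cL_n$. We have $\cL_n\leq\cL_{n+1}\leq\T_1$, so $\cL_{n+1}\subseteq\cC_n$ and $\cL_{n+1}=\cL_n$. This common value is the meet of $\T_1$ and $\T_2$. Joins exist dually.

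Let $\D$ be convex, and choose $\T$ inside $\D$. By Proposition \ref{ends}, $\D\cap\cC_n=\lp{\M_n}\cap\N_n^{\bot}$ for some $\M_n\leq\N_n$. Hence $\silt\D$ is an increasing union of intervals, and so it is an order-convex sublattice. It also determines $\D$, which is the union of the categories $\lp\M\cap\N^{\bot}$ for $\M\leq\N$ in $\silt\D$.

Conversely, let $\Sigma$ be a nonempty order-convex sublattice. The unions $\R=\bigcup_{\M\in\Sigma}\lp\M$ and $\K=\bigcup_{\N\in\Sigma}\N^{\bot}$ are directed, so they are left closed and right closed respectively. A silting subcategory has an additive generator. It therefore lies in $\R\cap\K$ if and only if it lies between two members of $\Sigma$, that is, if and only if it belongs to $\Sigma$.
\end{proof}

Beyond the discrete case, the sets $\silt\D$ need not be directed unions of intervals.

\begin{exam}
Let $\Lambda$ be the path algebra, over an algebraically closed field, of a connected acyclic non-Dynkin quiver with at least three vertices. Let $\cC=K^b(\proj\Lambda)$. The interval $[\add\Lambda[1],\add\Lambda]$ is isomorphic to the poset of functorially finite torsion classes of $\Lambda$ \cite{AIR}, and this poset is not a lattice \cite{IRTT}. So the interval contains $\T_1,\T_2$ without a join or without a meet. Suppose that they have no join; the other case is dual.

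Let $\D$ be the smallest convex subcategory containing $\T_1$ and $\T_2$. It satisfies \eqref{red} by Theorem \ref{main}. For every common upper bound $\N\in\silt\cC$ of $\T_1$ and $\T_2$, we have $\D\subseteq\N^{\bot}$. Hence a common upper bound in $\silt\D$ would be a join of $\T_1$ and $\T_2$, and would lie in the interval. So no such bound exists, and $\silt\D$ is not directed.
\end{exam}

\end{document}
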